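\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\sgn}{sgn}

\title{Global weak solutions for one-dimensional pressure-driven populations
with any number of different mobilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Gurtin--Pipkin system, in which $N$ populations move down the gradient of a common
pressure, each with its own mobility and without self-diffusion.
In one space dimension, global existence for general data was recently obtained for two populations.
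We prove it for every $N$, for arbitrary positive mobilities and all bounded non-negative initial data.
General pressure laws, vacuum, pressure-dependent growth and transitions between populations are allowed.
More precisely, every weak limit of vanishing viscosity approximations is a weak solution.
The limit fluxes are identified by a maximum principle for a one-parameter family of potentials.
Finally, we show that the pressure gradient converges strongly, and that so do the densities
wherever this gradient does not vanish.
\end{abstract}

\section{Introduction}\label{sec:intro}

Models of populations that disperse to avoid crowding go back to Busenberg and Travis~\cite{BT}
and Gurtin and Pipkin~\cite{GP}. They are now widely used for tissue growth, where cells of different
types respond to the same pressure with different mobilities~\cite{CLM,LLP}.
The diffusion matrix has rank one. Hence the total density is regularized, while the individual
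densities may develop discontinuities.

For equal mobilities, global weak solutions were constructed in one space
dimension~\cite{BGH,CFSS} and in several~\cite{David,GPS,Jacobs,LX}. Much less is known for different
mobilities. Segregated solutions for two populations were obtained in~\cite{BGHP}.
For any number of populations there are local classical solutions~\cite{DHJ} and global measure-valued
solutions~\cite{HJ}.\\
Recently, two-population systems in one space dimension were solved for general data: see
\cite{MP1,MP2,Skrz} for different drifts, and Elbar~\cite{Elbar} for different mobilities.
The last work is the closest to ours. We know of no such result on the line or the circle
for three or more different mobilities.

The system studied here is
\begin{equation}\label{eq:model}
\begin{cases}
\del_t n_i-\mu_i\,\del_x\big(n_i\,\del_x p(\rho)\big)=R_i(\bn):=\displaystyle\sum_{k=1}^N G_{ik}(\rho)\,n_k,\\
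n_i(0,x)=n_i^0(x),
\end{cases}
\qquad
\begin{array}{l} x\in\T,\ t\geq0,\\ i=1,\ldots,N,\end{array}
\end{equation}
where $\T=\R/\mathbb Z$, $\bn=(n_1,\ldots,n_N)$ are the densities and $\rho=\sum_i n_i$.
The constants $\mu_i$ are the mobilities, $p$ is the pressure, and the rates $G_{ik}$ describe growth,
death and transitions from type $k$ to type $i$. Our hypotheses are:
\begin{itemize}
\item[{\bf (M)}] $0<\mu_1<\ldots<\mu_N$ (see Remark~\ref{rem:ext} for repeated values).
\item[{\bf (P)}] $p\in C^\infty(]0,+\infty[)$, $p'>0$, and $P(\rho):=\int_0^\rho s\,p'(s)\,ds$ is finite.
\item[{\bf (G)}] $G_{ik}\in C^0([0,+\infty[)\cap C^\infty(]0,+\infty[)$, $G_{ik}\geq0$ for $i\neq k$,
and there is $g\geq0$ such that $\sum_i G_{ik}\leq g$ for all $k$.
\end{itemize}
Hypothesis {\bf (P)} covers $p=\rho^\gamma$ with $\gamma>0$, $p=\log\rho$, and $p=-\rho^{-\gamma}$ with $0<\gamma<1$.

We first prove that every weak limit of viscous approximations solves~\eqref{eq:model}.
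The difficulty is that both factors in $n_i\,\del_xp(\rho)$ converge only weakly.
One could look for additional balance laws
$\del_t\eta(\bn)-\del_x(q(\bn)\del_xp)=h(\bn)\,\del_x\rho\,\del_xp$ and use compensated compactness.
This imposes $N-1$ linear differential equations on $\eta$, a system that is overdetermined for $N\geq3$.

We use instead the combinations $\sum_i n_i/(\mu_i-\lambda)$, where $\lambda$ is a real parameter.
These are classical in chromatography and electrophoresis~\cite{RAA}, \cite[Chapter~13]{Serre}, whose
equations belong to the class introduced by Temple~\cite{Temple}.
In our setting, a suitable primitive of such a combination solves a scalar drift-diffusion equation, with an error
of size $|\rho-\bar\rho|\,|\del_x\rho|$, where $\bar\rho$ is a constant.
An $L^2$ bound on this error is too weak for the maximum principle.
We absorb it into a barrier built from the local total variation of $\rho$ by means of Kato's
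inequality~\cite{Kato}. The barrier plays a role similar to that of the interaction potentials in~\cite{BB,Glimm}.
The maximum principle then gives enough linear relations among the limit fluxes to determine them.

We then deduce the strong convergence of the pressure gradient, by the energy argument used for equal
mobilities in~\cite{David,Jacobs,LX}. The div-curl lemma gives the strong convergence of the densities
where this gradient is non-zero.

The argument is one-dimensional and treats finitely many populations. It does not give uniqueness,
which is known to fail for weak solutions of the related system with drifts~\cite{CJSY,EP}.
It would be natural to study next the uniqueness of the viscous limit, and a continuum of mobilities.

\section{Existence of solutions: Viscous approximations and compactness estimates}\label{sec:existence}

Since $n_i\,\del_xp(\rho)=(n_i/\rho)\,\del_xP(\rho)$, we use the following notion of solution, with the
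convention $n_i/\rho=0$ where $\rho=0$.

\begin{definition}\label{def:sol}
A map $\bn:[0,+\infty[\,\times\T\to[0,+\infty[^N$ is a weak solution of~\eqref{eq:model} if,
for all $T>0$ and $i=1,\ldots,N$:
\begin{enumerate}
\item $n_i\in L^\infty(]0,T[\,\times\T)\cap C^0([0,T];H^{-1}(\T))$ and $P(\rho)\in L^2(0,T;H^1(\T))$;
\item for all $\varphi\in C^1_c([0,+\infty[\,\times\T)$,
\[
\int_0^{\infty}\!\!\int_\T\Big(n_i\,\del_t\varphi-\mu_i\frac{n_i}{\rho}\,\del_xP(\rho)\,\del_x\varphi
+R_i(\bn)\,\varphi\Big)dx\,dt+\int_\T n_i^0\,\varphi(0,x)\,dx=0 .
\]
\end{enumerate}
\end{definition}

Let $\bn^0\in L^\infty(\T;[0,+\infty[^N)$. For $\eps\in\,]0,1]$, choose smooth, strictly positive and uniformly
bounded functions $n_i^{0,\eps}$ converging weakly-$*$ to $n_i^0$ as $\eps\to0$, and consider
\begin{equation}\label{eq:visc}
\begin{cases}
\del_t n_i^\eps+\del_x j_i^\eps=\eps\,\del_x^2n_i^\eps+R_i(\bn^\eps),\\
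n_i^\eps(0,\cdot)=n_i^{0,\eps},
\end{cases}
\qquad j_i^\eps:=\mu_i\,n_i^\eps u^\eps,\qquad u^\eps:=-\del_xp(\rho^\eps).
\end{equation}
This problem has a global smooth positive solution, see Appendix~\ref{app:visc}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let {\bf (M)}, {\bf (P)} and {\bf (G)} hold, and let $\bn^0\in L^\infty(\T;[0,+\infty[^N)$.
Then every sequence $\eps\to0$ has a subsequence along which $\bn^\eps$ converges, weakly-$*$ in
$L^\infty(]0,T[\,\times\T)$ for all $T>0$, to a weak solution of~\eqref{eq:model}.
In particular, \eqref{eq:model} has a global weak solution.
\end{theorem}

By a diagonal argument, it is enough to work on a fixed interval $[0,T]$.
Summing~\eqref{eq:visc} over $i$ gives
\begin{equation}\label{eq:rho}
\del_t\rho^\eps=\del_x\big(D^\eps\del_x\rho^\eps\big)+R^\eps,\qquad
D^\eps:=m^\eps P'(\rho^\eps)+\eps,\qquad
m^\eps:=\sum_i\mu_i\frac{n_i^\eps}{\rho^\eps}\in[\mu_1,\mu_N],
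\end{equation}
where $R^\eps:=\sum_iR_i(\bn^\eps)\leq g\rho^\eps$. By the maximum principle, $\rho^\eps\leq M$ on $[0,T]\times\T$
with $M$ independent of $\eps$. Hence the terms $R_i(\bn^\eps)$ are uniformly bounded.

\begin{lemma}\label{lem:compact}
Along a subsequence, $n_i^\eps\to n_i$ in $C^0([0,T];H^{-1}(\T))$ and weakly-$*$ in $L^\infty$,
$\rho^\eps\to\rho=\sum_in_i$ a.e., and
\[
\del_xP(\rho^\eps)\rightharpoonup\del_xP(\rho),\qquad
|\del_xP(\rho^\eps)|\rightharpoonup\sigma,\qquad
j_i^\eps\rightharpoonup j_i\qquad\hbox{in }L^2(]0,T[\,\times\T).
\]
Moreover, $j_i=0$ a.e.\ on $\{n_i=0\}$, and
\begin{equation}\label{eq:limit}
\del_tn_i+\del_xj_i=R_i(\bn),\qquad n_i(0,\cdot)=n_i^0,\qquad
\sum_i\frac{j_i}{\mu_i}=-\del_xP(\rho).
\end{equation}
\end{lemma}

\begin{proof}
Let $H(\rho):=\int_0^\rho P$. Testing~\eqref{eq:rho} with $P(\rho^\eps)$, we obtain
\begin{equation}\label{eq:energy}
\int_\T H(\rho^\eps(T))+\int_0^T\!\!\int_\T m^\eps|\del_xP(\rho^\eps)|^2
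\leq\int_\T H(\rho^\eps(0))+\int_0^T\!\!\int_\T R^\eps P(\rho^\eps).
\end{equation}
Thus $\del_xP(\rho^\eps)$ and $j_i^\eps=-\mu_i(n_i^\eps/\rho^\eps)\del_xP(\rho^\eps)$ are bounded in $L^2$,
and $\del_tn_i^\eps$ is bounded in $L^2(0,T;H^{-2})$. The Ascoli--Arzel\`a theorem gives the convergence of $n_i^\eps$.
Since $P(\rho^\eps)$ is bounded in $L^2(0,T;H^1)$, it follows that
\[
\int_0^T\!\!\int_\T(\rho^\eps-\rho)\big(P(\rho^\eps)-P(\rho)\big)\longrightarrow0 .
\]
As $P$ is strictly increasing, $\rho^\eps\to\rho$ a.e.\ along a subsequence.
The remaining convergences and~\eqref{eq:limit} follow, because $R_i$ is linear in $\bn$ for fixed $\rho$.

Testing~\eqref{eq:rho} with $\min\{P(\rho^\eps),\delta\}$ gives
$\iint_{\{P(\rho^\eps)<\delta\}}|\del_xP(\rho^\eps)|^2\leq C\delta$ for all $\delta>0$. Therefore
\[
\iint_{\{\rho=0\}}|\del_xP(\rho^\eps)|\leq C\sqrt\delta+C\,\big|\{\rho=0,\ P(\rho^\eps)\geq\delta\}\big|^{1/2}.
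\]
Letting $\eps\to0$ and then $\delta\to0$, we find $j_i=0$ a.e.\ on $\{\rho=0\}$.
On $\{n_i=0,\ \rho>0\}$, the non-negative functions $n_i^\eps$ tend to zero in $L^1$.
Hence $n_i^\eps/\rho^\eps\to0$ in $L^2$ on this set, and again $j_i=0$.
\end{proof}

It remains to identify $j_i$ where $\rho>0$. We regard all functions as periodic on $\R$ and,
for a given point $(\bar t,\bar x)$, we set
\[
Q_r:=\,]\bar t-r^2,\bar t+r^2[\,\times\,]\bar x-r,\bar x+r[\,.
\]
We call $(\bar t,\bar x)\in\,]0,T[\,\times\T$ \emph{regular} if $\bar\rho:=\rho(\bar t,\bar x)>0$ and
\begin{itemize}
\item it is a Lebesgue point of $\rho$ and $\sigma$ with respect to the cylinders $Q_r$;
\item it is a Lebesgue point of $j_1,\ldots,j_N$ in the usual sense;
\item $\bar x$ is a Lebesgue point of $n_i(\bar t,\cdot)$, with value $n_i(\bar t,\bar x)$, for every $i$.
\end{itemize}
Almost every point of $\{\rho>0\}$ is regular. Near such a point, De Giorgi's
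iteration~\cite[Chapter~II]{LSU} gives a uniform control of $\rho^\eps$.

\begin{lemma}\label{lem:DG}
Let $(\bar t,\bar x)$ be regular and $0<\delta\leq\bar\rho/2$. Then there is $r>0$ such that
$|\rho^\eps-\bar\rho|\leq\delta$ on $Q_r$ for all small $\eps$ in the subsequence.
\end{lemma}

\begin{proof}
Set $P_\eps(s):=P(s)+\eps s$. Then~\eqref{eq:rho} reads
$\del_t\rho^\eps=\del_x(a^\eps\del_xP_\eps(\rho^\eps))+R^\eps$, with
$\min\{1,\mu_1\}\leq a^\eps\leq\max\{1,\mu_N\}$. By {\bf (P)}, there are $c,C>0$ independent of $\eps$ such that
\begin{equation}\label{eq:bilip}
c\,|s-k|\leq|P_\eps(s)-P_\eps(k)|\leq C\,|s-k|\qquad
\hbox{for }s\in[0,M],\ k\in[\bar\rho/2,3\bar\rho/2].
\end{equation}
Fix a sign $\pm$ and a small $r\leq1$. For $l=0,1,\ldots$ define
\[
r_l:=r(1+2^{-l}),\qquad k_l:=\bar\rho\pm\delta(1-2^{-l-1}),\qquad
y_l:=\big(P_\eps(\rho^\eps)-P_\eps(k_l)\big)^\pm ,
\]
and $Y_l:=r^{-3}|\{y_l>0\}\cap Q_{r_l}|$.
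Let $\zeta_l$ be a cut-off supported in $Q_{r_l}$, equal to $1$ on $Q_{r_{l+1}}$, with
$|\del_t\zeta_l|+|\del_x\zeta_l|^2\leq C4^lr^{-2}$. We test the equation with $\pm y_l\zeta_l^2$.
The time derivative produces the quantity $\int_{k_l}^{\rho^\eps}\pm(P_\eps(s)-P_\eps(k_l))^\pm ds$,
which is comparable to $y_l^2$ by~\eqref{eq:bilip}. Since $y_l$ and $R^\eps$ are bounded, we get
\[
\sup_t\int(\zeta_ly_l)^2\,dx+\iint|\del_x(\zeta_ly_l)|^2\leq C\,4^l\,r\,Y_l .
\]
Now $\iint f^6\leq C\big(\sup_t\int f^2dx\big)^2\iint|\del_xf|^2$ for compactly supported $f$, and
$y_l\geq c\,\delta\,2^{-l-2}$ where $y_{l+1}>0$. Hence
\[
Y_{l+1}\leq C\delta^{-6}\,2^{12l}\,Y_l^3 .
\]
It follows that $Y_l\to0$ if $Y_0$ is below a threshold independent of $r$ and $\eps$. In that case
$\pm(\rho^\eps-\bar\rho)\leq\delta$ on $Q_r$. Finally,
\[
\limsup_{\eps\to0}Y_0\leq\frac{2}{\delta\,r^3}\iint_{Q_{2r}}|\rho-\bar\rho| ,
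\]
and the right-hand side tends to zero with $r$.
\end{proof}

The next lemma provides the barrier. Its constant does not depend on $\eps$, nor on any modulus of
continuity of the coefficient or of the source.

\begin{lemma}\label{lem:barrier}
Given $0<d_*<d^*$ and $A>0$, there is $B>0$ with the following property.
Let $r,\eps\in\,]0,1]$ and let $\varrho,D,f$ be smooth functions on $\overline{Q_{3r}}$ such that
\[
\del_t\varrho=\del_x(D\,\del_x\varrho)+f,\qquad d_*+\eps\leq D\leq d^*,\qquad|f|\leq A,\qquad
\iint_{Q_{3r}}|\del_x\varrho|\leq A\,r^3 .
\]
Then there is a Lipschitz function $Z$ on $\overline{Q_r}$, with $\del_x^2Z\in L^\infty$, such that
\begin{equation}\label{eq:Z}
0\leq Z\leq B\,r^2,\qquad|\del_xZ|\leq B\,r,\qquad
\del_tZ-\eps\,\del_x^2Z\leq B-|\del_x\varrho|\qquad\hbox{a.e.\ in }Q_r .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $\varrho$ by $r^{-1}\varrho(\bar t+r^2t,\bar x+rx)$ and $Z$ by $r^{-2}Z(\bar t+r^2t,\bar x+rx)$,
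we may assume $r=1$ and $(\bar t,\bar x)=(0,0)$. This leaves $\eps$ unchanged and multiplies $f$ by $r\leq1$.
Below, $C$ depends only on $d_*$ and $d^*$.

\smallskip\noindent
{\bf 1. The homogeneous equation.}
Let $v$ be a smooth solution of $\del_tv=\del_x(D\del_xv)$ and $E:=|\del_xv|$.
Kato's inequality $\sgn(q)\,\del_x^2q\leq\del_x^2|q|$, applied to $q=D\del_xv$, gives
\begin{equation}\label{eq:Kato}
\del_tE\leq\del_x^2(DE)
\end{equation}
in the sense of distributions. Write $\mathcal C_\ell:=\,]t-\ell^2,t[\,\times\,]x-\ell,x+\ell[$. Then
\begin{equation}\label{eq:TV}
\int_{x-\ell}^{x+\ell}E(t,\xi)\,d\xi\leq\frac{C}{\ell^2}\iint_{\mathcal C_{2\ell}}E,
\qquad\qquad
\frac1{\ell^2}\iint_{\mathcal C_{2\ell}}E\leq C\sup_{\mathcal C_{3\ell}}|v| ,
\end{equation}
provided that the equation holds on the cylinders involved.
The first bound follows by testing~\eqref{eq:Kato} with a cut-off.
The second follows from the Cauchy--Schwarz inequality and the Caccioppoli inequality
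$\iint_{\mathcal C_{2\ell}}E^2\leq C\ell\sup_{\mathcal C_{3\ell}}v^2$.

Consider the kernel
\[
K_\ell(x):=\frac{\big((\ell-|x|)^+\big)^2}{4\ell},\qquad
K_\ell''=-\delta_0+\frac1{2\ell}\mathbf 1_{[-\ell,\ell]} .
\]
It satisfies $0\leq K_\ell\leq\ell/4$, $|K_\ell'|\leq1/2$ and $0\leq\del_\ell K_\ell\leq1/4$.
For a smooth non-decreasing function $\ell=\ell(t)>0$, set
\[
z:=K_\ell*E,\qquad \mathcal V(t,x):=\int_{x-\ell}^{x+\ell}E(t,\xi)\,d\xi ,
\]
where the convolution is in $x$. Since $K_\ell\geq0$, \eqref{eq:Kato} gives
\[
\del_tz-\eps\del_x^2z\leq K_\ell''*\big((D-\eps)E\big)+\dot\ell\,(\del_\ell K_\ell)*E .
\]
Therefore
\begin{equation}\label{eq:z}
0\leq z\leq\ell\,\mathcal V,\qquad|\del_xz|\leq\mathcal V,\qquad
\del_tz-\eps\del_x^2z\leq-d_*E+\Big(\frac{d^*}{\ell}+\dot\ell\Big)\mathcal V .
\end{equation}

\smallskip\noindent
{\bf 2. The source term.}
Let $\chi(x)\in[0,1]$ be a smooth cut-off supported in $]-3,3[$ and equal to $1$ on $[-2,2]$.
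Replace $D$ by $\chi D+(1-\chi)d^*$, which is defined for all $x\in\R$ and obeys the same bounds.
For $s\in[-4,4[$, let $v^s$ be the bounded solution of
\[
\del_tv^s=\del_x(D\del_xv^s)\quad\hbox{on }]s,4]\times\R,\qquad v^s(s,\cdot)=\chi f(s,\cdot).
\]
Then $|v^s|\leq A$. We apply Step~1 to $v^s$ with $\ell(t)=\sqrt{t-s}/3$.
By~\eqref{eq:TV} we have $\mathcal V\leq CA$, so the corresponding function $z^s$ satisfies
\begin{equation}\label{eq:zs}
0\leq z^s\leq CA\sqrt{t-s},\qquad|\del_xz^s|\leq CA,\qquad
\del_tz^s-\eps\del_x^2z^s\leq-d_*|\del_xv^s|+\frac{CA}{\sqrt{t-s}} .
\end{equation}
Covering $[-2,2]$ by intervals of length $2\ell(t)$, we also get
\begin{equation}\label{eq:vs}
\int_{-2}^2|\del_xv^s(t,x)|\,dx\leq\frac{CA}{\sqrt{t-s}} .
\end{equation}

\smallskip\noindent
{\bf 3. Superposition.}
By Duhamel's formula, $v:=\varrho-\int_{-4}^tv^s\,ds$ solves the homogeneous equation in $Q_2$.
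By~\eqref{eq:vs}, $\iint_{Q_2}|\del_xv|\leq CA$. We apply Step~1 to $v$ with $\ell=1/2$.
The first bound in~\eqref{eq:TV} gives $\mathcal V\leq CA$ on $Q_1$.
With the corresponding function $z$, define
\[
Z:=\frac1{d_*}\Big(z+\int_{-4}^tz^s\,ds\Big).
\]
The functions $v^s$ are smooth, with derivatives bounded uniformly in $s$, and $\ell\dot\ell$ is constant in Step~2.
Hence $\del_tz^s$ and $\del_x^2z^s$ are bounded uniformly in $s$, and $Z$ has the required regularity.
Since $z^s(s,\cdot)=0$, no boundary term appears in $\del_tZ$.
Now~\eqref{eq:Z} follows from~\eqref{eq:z}, \eqref{eq:zs} and
$|\del_x\varrho|\leq|\del_xv|+\int_{-4}^t|\del_xv^s|\,ds$.
\end{proof}

We can now compare the limit fluxes with the limit densities.

\begin{lemma}\label{lem:key}
For every regular point $(\bar t,\bar x)$ there is a constant $\Lambda$ such that
\begin{equation}\label{eq:key}
\left|\lambda\sum_{i=1}^N\frac{j_i(\bar t,\bar x)}{\mu_i-\lambda}\right|
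\leq\Lambda\left|\sum_{i=1}^N\frac{\mu_i\,n_i(\bar t,\bar x)}{\mu_i-\lambda}\right|
\qquad\hbox{for all }\lambda\in[\mu_1,\mu_N]\setminus\{\mu_1,\ldots,\mu_N\}.
\end{equation}
\end{lemma}

\begin{proof}
We say that a property holds \emph{eventually} if it holds for every sufficiently small $r$ and,
given $r$, for all sufficiently small $\eps$ in the subsequence. In particular we may assume $\eps\leq r^2$.

\smallskip\noindent
{\bf 1. The barrier.}
Let $I:=[\bar\rho/2,3\bar\rho/2]$ and
\[
d_*:=\mu_1\min_IP',\qquad d^*:=\mu_N\max_IP'+1,\qquad b:=\mu_N\max_Ip' .
\]
By Lemma~\ref{lem:DG}, eventually $\rho^\eps\in I$ on $Q_{3r}$.
There we have $d_*+\eps\leq D^\eps\leq d^*$ and $|\lambda u^\eps|\leq b\,|\del_x\rho^\eps|$.
Moreover, eventually
\begin{equation}\label{eq:grad}
\iint_{Q_{3r}}|\del_xP(\rho^\eps)|\leq\big(\sigma(\bar t,\bar x)+1\big)\,|Q_{3r}| .
\end{equation}
Hence Lemma~\ref{lem:barrier} applies to~\eqref{eq:rho}. It gives a function $Z$ satisfying~\eqref{eq:Z}
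with $\varrho=\rho^\eps$, where $B$ is independent of $r$, $\eps$ and $\lambda$.

\smallskip\noindent
{\bf 2. The potential.}
Fix $\lambda$. From now on $C$ may depend on $\lambda$ and on the point, but not on $r$ or $\eps$. Set
\[
w^\eps:=\bar\rho+\lambda\sum_i\frac{n_i^\eps}{\mu_i-\lambda},\qquad
\phi^\eps:=\lambda\sum_i\frac{j_i^\eps}{\mu_i-\lambda},\qquad
F^\eps(t,x):=\lambda\sum_i\int_{\bar x}^x\frac{R_i(\bn^\eps(t,\xi))}{\mu_i-\lambda}\,d\xi ,
\]
and let $w,\phi$ be the weak limits of $w^\eps,\phi^\eps$. We have $|w^\eps|\leq C$, and $|F^\eps|\leq Cr$ on $Q_r$.
The identity $\mu_i/(\mu_i-\lambda)=1+\lambda/(\mu_i-\lambda)$ gives
\begin{equation}\label{eq:algebra}
\phi^\eps=\lambda u^\eps\,(w^\eps+\rho^\eps-\bar\rho),\qquad\qquad
w(\bar t,\bar x)=\sum_i\frac{\mu_i\,n_i(\bar t,\bar x)}{\mu_i-\lambda}.
\end{equation}
Thus~\eqref{eq:key} amounts to $|\phi(\bar t,\bar x)|\leq\Lambda|w(\bar t,\bar x)|$.
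On the rectangle $\mathcal R:=[\bar t,\bar t+r^2]\times[\bar x-r,\bar x+r]$, define
\begin{equation}\label{eq:W}
W(t,x):=\int_{\bar x}^xw^\eps(\bar t,\xi)\,d\xi
+\int_{\bar t}^t\big(\eps\,\del_xw^\eps-\phi^\eps+F^\eps\big)(s,x)\,ds .
\end{equation}
By~\eqref{eq:visc}, $\del_xW=w^\eps$. By~\eqref{eq:algebra},
\begin{equation}\label{eq:LW}
\mathcal LW=\lambda u^\eps(\bar\rho-\rho^\eps)+F^\eps,\qquad\hbox{where}\quad
\mathcal L:=\del_t+\lambda u^\eps\del_x-\eps\,\del_x^2 .
\end{equation}

\smallskip\noindent
{\bf 3. Boundary values.}
Fix $\theta>\theta_1>|w(\bar t,\bar x)|$ and let $\psi(x):=\sqrt{(x-\bar x)^2+r^4}$. We claim that eventually
\begin{equation}\label{eq:bdry}
|W|\leq\theta\,\psi\qquad\hbox{on the bottom and on the lateral sides of }\mathcal R .
\end{equation}
By Lemma~\ref{lem:compact}, $W(\bar t,x)\to\int_{\bar x}^xw(\bar t,\xi)\,d\xi$ uniformly as $\eps\to0$.
Since $\bar x$ is a Lebesgue point of $w(\bar t,\cdot)$, eventually
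\[
|W(\bar t,x)|\leq\theta_1|x-\bar x|+(\theta-\theta_1)\,r^2\leq\theta\,\psi(x)\qquad\hbox{for }|x-\bar x|\leq r .
\]
Now let $x=\bar x\pm r$, and let $\mathcal I\subset[\bar x-r,\bar x+r]$ be the interval of length $r^{3/2}$
with endpoint $x$. At each time, $W(t,x)$ differs from the mean of $W(t,\cdot)$ over $\mathcal I$ by at most $Cr^{3/2}$.
By~\eqref{eq:W} and~\eqref{eq:grad}, this mean varies on $[\bar t,\bar t+r^2]$ by at most
\[
r^{-3/2}\Big(C\eps r^2+\iint_{Q_r}|\phi^\eps|\Big)+Cr^3\leq Cr^{3/2}.
\]
Therefore $|W(t,x)|\leq\theta_1r+(\theta-\theta_1)r^2+Cr^{3/2}\leq\theta r$ for small $r$, which proves~\eqref{eq:bdry}.

\smallskip\noindent
{\bf 4. Comparison.}
Eventually $bBr\leq1/2$, and $|F^\eps|\leq\theta$ on $\mathcal R$.
By Lemma~\ref{lem:DG}, also $|\rho^\eps-\bar\rho|\leq\theta$ on $\mathcal R$.
Using~\eqref{eq:LW}, \eqref{eq:Z} and the bounds $|\psi'|\leq1$, $|\psi''|\leq r^{-2}$, we find
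\[
|\mathcal LW|\leq\theta\big(b\,|\del_x\rho^\eps|+1\big),\qquad
|\mathcal L\psi|\leq b\,|\del_x\rho^\eps|+1,\qquad
\mathcal LZ\leq B-\tfrac12|\del_x\rho^\eps| .
\]
Hence the two functions
\[
V_\pm:=\pm W-\theta\psi+4b\theta Z-\theta\,(2+4bB)\,(t-\bar t)
\]
satisfy $\mathcal LV_\pm\leq0$ a.e.\ in $\mathcal R$.
By~\eqref{eq:bdry} and~\eqref{eq:Z}, $V_\pm\leq4b\theta Br^2$ on the bottom and on the lateral sides.
For fixed $\eps$ the drift $\lambda u^\eps$ is bounded, so the weak maximum principle extends this
inequality to $\mathcal R$. Since $Z\geq0$, we obtain
\[
|W|\leq\theta\psi+\theta\,(2+8bB)\,r^2\qquad\hbox{on }\mathcal R .
\]
For $|x-\bar x|\leq r^2$ we have $\psi\leq\sqrt2\,r^2$. Together with~\eqref{eq:bdry}, this yields
\[
|W(\bar t+r^2,x)-W(\bar t,x)|\leq\theta\,(5+8bB)\,r^2 .
\]
We integrate over $[\bar x,\bar x+r^2]$, use~\eqref{eq:W} and let $\eps\to0$.
The viscous term vanishes because $w^\eps$ is bounded, and we are left with
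\[
\left|\frac1{r^4}\int_{\bar t}^{\bar t+r^2}\!\!\int_{\bar x}^{\bar x+r^2}\phi\,dx\,dt\right|\leq\theta\,(6+8bB).
\]
Letting $r\to0$ and then $\theta\searrow|w(\bar t,\bar x)|$ gives~\eqref{eq:key} with $\Lambda=6+8bB$,
which does not depend on $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:compact}, it suffices to show that
\begin{equation}\label{eq:flux}
j_i=-\mu_i\,\frac{n_i}{\rho}\,\del_xP(\rho)\qquad\hbox{a.e.},\quad i=1,\ldots,N .
\end{equation}
Both sides vanish a.e.\ on $\{\rho=0\}$. Fix a regular point at which the last identity in~\eqref{eq:limit}
holds and at which $j_i=0$ whenever $n_i=0$. Almost every point of $\{\rho>0\}$ is of this kind.
All functions below are evaluated at this point.

Let $S:=\{i:n_i>0\}$, let $\nu\geq1$ be its cardinality, and consider the rational functions
\[
\alpha(\lambda):=\sum_{i\in S}\frac{\mu_in_i}{\mu_i-\lambda},\qquad
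\beta(\lambda):=\sum_{i\in S}\frac{j_i}{\mu_i-\lambda}.
\]
Between two consecutive poles, $\alpha$ increases from $-\infty$ to $+\infty$.
Hence it has $\nu-1$ distinct zeros in $]\mu_1,\mu_N[$.
By Lemma~\ref{lem:key}, $\beta$ vanishes at each of them.
If a zero coincides with some $\mu_k$, $k\notin S$, this follows by letting $\lambda\to\mu_k$ in~\eqref{eq:key}.

After multiplication by $\prod_{i\in S}(\mu_i-\lambda)$, both $\alpha$ and $\beta$ become polynomials of degree at most $\nu-1$.
They have $\nu-1$ common zeros, and the first is not identically zero.
Thus $\beta=\kappa\,\alpha$ for some $\kappa\in\R$.
Comparing residues, we get $j_i=\kappa\,\mu_in_i$ for $i\in S$, and this also holds for $i\notin S$.
The last identity in~\eqref{eq:limit} now gives $\kappa\rho=-\del_xP(\rho)$, which proves~\eqref{eq:flux}.
\end{proof}

\section{Asymptotic behaviour of the pressure gradient and of the densities}\label{sec:strong}

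We now improve the convergence in Theorem~\ref{thm:main}, keeping the subsequence of Lemma~\ref{lem:compact}.
We need the usual entropy of the model (see e.g.~\cite{HJ}),
\[
\mathcal H(\bn):=\sum_i\frac1{\mu_i}\int_\T(n_i\log n_i-n_i)\,dx .
\]

\begin{lemma}\label{lem:entropy}
For every $i$, $\sqrt\eps\,\del_xn_i^\eps$ is bounded in $L^2(]0,T[\,\times\T)$.
\end{lemma}

\begin{proof}
Testing~\eqref{eq:visc} with $\mu_i^{-1}\log n_i^\eps$ and summing over $i$, we obtain
\begin{equation}\label{eq:entropy}
\frac{d}{dt}\mathcal H(\bn^\eps)+\int_\T\frac{|\del_xP(\rho^\eps)|^2}{\rho^\eps P'(\rho^\eps)}
+\eps\sum_i\int_\T\frac{|\del_xn_i^\eps|^2}{\mu_in_i^\eps}
=\sum_{i,k}\frac1{\mu_i}\int_\T G_{ik}(\rho^\eps)\,n_k^\eps\log n_i^\eps .
\end{equation}
Since $0<n_i^\eps\leq M$ and $G_{ik}\geq0$ for $i\neq k$, the right-hand side is bounded from above.
As $\mathcal H(\bn^\eps)$ is bounded, the claim follows.
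\end{proof}

\begin{theorem}\label{thm:strong}
In the setting of Theorem~\ref{thm:main}, assume that $n_i^{0,\eps}\to n_i^0$ in $L^1(\T)$ for every $i$. Then:
\begin{enumerate}
\item $\del_xP(\rho^\eps)\to\del_xP(\rho)$ strongly in $L^2(]0,T[\,\times\T)$;
\item $n_i^\eps\to n_i$ strongly in $L^2(\Omega)$ for every $i$, where
$\Omega:=\{(t,x)\in\,]0,T[\,\times\T:\del_xP(\rho)\neq0\}$;
\item if $G_{ik}\equiv0$ for all $i,k$, then for all $t\in[0,T]$
\[
\mathcal H(\bn(t))+\int_0^t\!\!\int_{\{\rho>0\}}\frac{|\del_xP(\rho)|^2}{\rho\,P'(\rho)}\,dx\,ds\leq\mathcal H(\bn^0).
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:ext}
Theorem~\ref{thm:main} and points 1 and 3 above remain true if some mobilities coincide.
The lemmas are unchanged, and the proof of Theorem~\ref{thm:main} gives~\eqref{eq:flux} summed over each group of
populations with the same mobility. This suffices for the proof of point~1, which uses only $\sum_ij_i$.
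Point~1 and~\eqref{eq:fractions} below then give~\eqref{eq:flux} for every $i$.

A pressure depending on a weighted sum $\sum_i\omega_in_i$ with $\omega_i>0$, as in~\cite{CLM},
is brought to the form~\eqref{eq:model} by taking $\omega_in_i$ as unknowns.
No-flux conditions on an interval reduce to the periodic case by even reflection.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Since $\rho^\eps\to\rho$ a.e.\ and $0\leq n_i^\eps/\rho^\eps\leq1$, we have
\begin{equation}\label{eq:fractions}
\frac{n_i^\eps}{\rho^\eps}\rightharpoonup\frac{n_i}{\rho},\qquad
m^\eps\rightharpoonup m:=\sum_i\mu_i\frac{n_i}{\rho}\qquad
\hbox{weakly-$*$ in }L^\infty(\{\rho>0\}).
\end{equation}
Note also that $\del_xP(\rho)=0$ a.e.\ on $\{\rho=0\}$.

\smallskip\noindent
{\bf 1.} By~\eqref{eq:flux}, $m^\eps\del_xP(\rho^\eps)=-\sum_ij_i^\eps$ converges weakly to $m\,\del_xP(\rho)$.
Thus $\del_t\rho=\del_x(m\,\del_xP(\rho))+R$, with $R:=\sum_iR_i(\bn)$.
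We have $\del_t\rho\in L^2(0,T;H^{-1})$ and $H'(\rho)=P(\rho)\in L^2(0,T;H^1)$.
By the chain rule for convex functionals \cite[Lemma~3.3]{Brezis}, applied in $H^{-1}(\T)$, the map
$t\mapsto\int_\T H(\rho(t))$ is absolutely continuous on $[0,T]$, with derivative $\langle\del_t\rho,P(\rho)\rangle$.
Hence
\[
\int_\T H(\rho(T))+\iint m\,|\del_xP(\rho)|^2=\int_\T H(\rho(0))+\iint R\,P(\rho).
\]
The right-hand side is the limit of the right-hand side of~\eqref{eq:energy}. Since $H$ is convex, we deduce
\[
\limsup_{\eps\to0}\iint m^\eps|\del_xP(\rho^\eps)|^2\leq\iint m\,|\del_xP(\rho)|^2 .
\]
On the other hand,
\[
\mu_1\iint|\del_xP(\rho^\eps)-\del_xP(\rho)|^2
\leq\iint m^\eps|\del_xP(\rho^\eps)|^2-2\iint m^\eps\del_xP(\rho^\eps)\,\del_xP(\rho)+\iint m^\eps|\del_xP(\rho)|^2 .
\]
The last two integrals both converge to $\iint m\,|\del_xP(\rho)|^2$, so the left-hand side tends to zero.

\smallskip\noindent
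{\bf 2.} By Lemma~\ref{lem:entropy}, $\del_tn_i^\eps+\del_xj_i^\eps$ lies in a compact subset of $H^{-1}_{\rm loc}$.
The div-curl lemma~\cite{Murat,Tartar} gives
$n_i^\eps j_k^\eps-n_k^\eps j_i^\eps\rightharpoonup n_ij_k-n_kj_i$, that is,
\[
(\mu_i-\mu_k)\,\frac{n_i^\eps n_k^\eps}{\rho^\eps}\,\del_xP(\rho^\eps)
\rightharpoonup(\mu_i-\mu_k)\,\frac{n_in_k}{\rho}\,\del_xP(\rho)\qquad\hbox{in }L^2 .
\]
By point~1 and the a.e.\ convergence of $\rho^\eps$, it follows that
$n_i^\eps n_k^\eps\rightharpoonup n_in_k$ on $\Omega$ for $i\neq k$. Therefore
\[
(n_i^\eps)^2=n_i^\eps\rho^\eps-\sum_{k\neq i}n_i^\eps n_k^\eps\rightharpoonup n_i^2\qquad\hbox{on }\Omega ,
\]
which implies strong convergence.

\smallskip\noindent
{\bf 3.} We integrate~\eqref{eq:entropy} over $[0,t]$ and drop the viscous term.
By point~1, we may assume that $\del_xP(\rho^\eps)$ converges a.e.
The claim follows from Fatou's lemma and the weak lower semicontinuity of $\mathcal H$.
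\end{proof}

\appendix

\section{Global smooth solutions of the viscous system}\label{app:visc}

\begin{proposition}
Let {\bf (P)} and {\bf (G)} hold, and let $\mu_i>0$ and $\eps>0$. For smooth, strictly positive data,
problem~\eqref{eq:visc} has a unique smooth solution on $[0,+\infty[\,\times\T$, and $n_i^\eps>0$ for every $i$.
\end{proposition}

\begin{proof}
We drop the index $\eps$, on which the constants may now depend.
The diffusion matrix has entries $\eps\,\delta_{ik}+p'(\rho)\mu_in_i$.
Its eigenvalues are $\eps$ (if $N\geq2$) and $\eps+p'(\rho)\sum_i\mu_in_i$, which are positive on the open set
$\mathcal O:=\{\rho>0,\ \sum_i\mu_in_i>0\}$.
The local theory of quasilinear parabolic systems \cite{Amann}, \cite[Chapter~15]{Taylor} gives a unique smooth
solution on a maximal interval $[0,T^*[$. If $T^*<+\infty$, this solution cannot both remain in a compact subset
of $\mathcal O$ and stay bounded in every $C^k(\T)$.

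Assume $T^*<+\infty$. Once $u$ and $G_{ik}(\rho)$ are regarded as given, \eqref{eq:visc} is a linear cooperative system.
Hence $n_i>0$. The maximum principle for~\eqref{eq:rho} gives $\rho\leq M$, and then $\rho\geq c>0$
because $R\geq-C\rho$. So $\bn$ stays in a compact subset of $\mathcal O$, and $\eps\leq D\leq C$.

By the De Giorgi--Nash theorem \cite[Chapter~III]{LSU}, $\rho$ is bounded in the parabolic H\"older space
$C^{\gamma}$ on $[0,T^*[\,\times\T$, for some $\gamma\in\,]0,1[$.
The Caccioppoli inequality then gives $\iint|\del_x\rho|^2\leq C\ell^{1+2\gamma}$ on parabolic cylinders of
radius $\ell\leq1$. Hence $\iint|j_i|\leq C\ell^{2+\gamma}$ on these cylinders.

Let $\Gamma$ be the fundamental solution of $\del_t-\eps\del_x^2$. Up to a smooth function,
$n_i=-\del_x\Gamma*j_i+\Gamma*R_i$, where the convolution is in space and time.
At parabolic distance $\ell$ from the origin, $|\del_x\Gamma|\leq C\ell^{-2}$, and the increments of $\del_x\Gamma$
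over a distance $h\leq\ell/2$ are at most $Ch\,\ell^{-3}$.
Summing over dyadic values of $\ell$, we find that $n_i$ is bounded in $C^\gamma$. So is $D$.

We conclude with the Schauder estimates for scalar equations \cite[Chapter~IV]{Lieberman}, applied alternately
to~\eqref{eq:rho} and~\eqref{eq:visc}. The estimates in divergence form bound first $\del_x\rho$ and then $\del_xn_i$
in $C^\gamma$. Those in non-divergence form bound $\del_x^2\rho$, then $\del_x^2n_i$, and so on.
Thus $\bn$ is bounded in every $C^k(\T)$, a contradiction.
\end{proof}

\end{document}
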